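\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cl}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\DeclareMathOperator{\dist}{dist}

\title{The Rainbow Arborescence Conjecture Holds Asymptotically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Rainbow Arborescence Conjecture states that, given $n-1$ spanning arborescences on a common set of $n$ vertices, one can select an arc from each so that the selected arcs form a spanning arborescence. B\'erczi, Kir\'aly, Yamaguchi, and Yokoi confirmed this for instances whose underlying graph is a cycle. For arbitrary instances, they showed that $2n-4$ input arborescences guarantee a rainbow spanning arborescence.

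We prove that $n+o(n)$ input arborescences suffice, with no assumption on the graph or on the roots. This is optimal up to the lower-order term. We also extend the exact result from cycles to cacti.
\medskip

\noindent\textbf{Keywords:} Matroid intersection, Rainbow arborescences, Supermodularity, Transversals
\end{abstract}

\section{Introduction}

According to the Ryser--Brualdi--Stein conjecture, a Latin square of order $k$ always has $k-1$ cells with pairwise different rows, columns, and symbols. Montgomery~\cite{Mon} proved this for large $k$. Aharoni, Kotlar, and Ziv~\cite{AKZ} proposed an extension to two matroids: from $k$ disjoint common independent sets of size $k$, one should be able to pick a common independent set of size $k-1$ using each of them at most once. Bipartite matchings show that the loss of one element is unavoidable in general. Yokoi conjectured that there is no loss for \emph{arborescences}, that is, for trees oriented away from a root. Regard each input arborescence as a \emph{color}, and call a subgraph \emph{rainbow} if its arcs have distinct colors.

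\begin{conj}[Rainbow Arborescence Conjecture, see \cite{BKYY}]\label{conj}
The disjoint union of any $n-1$ spanning arborescences on a set of $n$ vertices contains a rainbow spanning arborescence.
\end{conj}

The main result of B\'erczi, Kir\'aly, Yamaguchi, and Yokoi~\cite{BKYY,BKYYc} is that the conjecture holds if the underlying graph is a cycle. For general graphs with $n\ge3$, they proved that the conclusion holds once the number of colors is raised to $2n-4$.

\subsection{Our results}

We determine the required number of colors asymptotically, for all graphs.

\begin{thm}\label{thm:main}
For every $\varepsilon>0$ there is a constant $C$ such that the disjoint union of any $m\ge(1+\varepsilon)n+C$ spanning arborescences on a set of $n$ vertices contains a rainbow spanning arborescence.
\end{thm}

Thus $n+o(n)$ colors are sufficient, while $n-1$ are clearly necessary. We do not settle Conjecture~\ref{conj} in its exact form.

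Section~\ref{sec:prep} collects elementary tools. One of them removes cut vertices, which extends the exact theorem for cycles to cacti (Corollary~\ref{cor:cactus}). In Section~\ref{sec:demand}, we solve a weighted problem in which each edge of a graph demands a prescribed number of colors (Theorem~\ref{thm:demand}). Section~\ref{sec:proof} proves Theorem~\ref{thm:main} by turning a smallest counterexample into an instance of this weighted problem.

\subsection{Related work and motivation}

\paragraph{Relaxations.}
Generalizing a theorem of Drisko~\cite{Dri}, Kotlar and Ziv~\cite{KZ} showed that $2k-1$ common independent sets of size $k$ in two matroids have a rainbow common independent set of size $k$. This is tight for bipartite matchings. Theorem~\ref{thm:main} shows that the factor $2$ disappears for spanning arborescences.

\paragraph{Fair representations.}
Let $A_1,\dots,A_k$ be disjoint spanning arborescences, and let $\alpha_1,\dots,\alpha_k$ be nonnegative integers with sum $n-1$. As noted in \cite{BKYY}, the conjecture predicts a spanning arborescence $A$ with $|A\cap A_i|=\alpha_i$ for all $i$. Applying Theorem~\ref{thm:main} to $\alpha_i$ copies of each $A_i$ and $o(n)$ further copies of $A_1$, we get one with $\sum_i\bigl||A\cap A_i|-\alpha_i\bigr|=o(n)$.

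\paragraph{Techniques.}
Two devices are taken from \cite{BKYY}: growing rainbow in-arborescences backwards, and applying induction to the vertices missed by a maximal rainbow arborescence. The supermodularity of the deficiency in Hall's theorem is central to their proof for cycles, and we use it too. We also need the fact that arborescences can be transformed into each other by single exchanges, due to Ito et al.~\cite{Ito}. The farthest-first construction in Section~\ref{sec:dec} is in the spirit of Gonzalez~\cite{Gon}.

\section{Preparations}\label{sec:prep}

An \emph{instance} is a digraph $G$ on a set $V$ of $n$ vertices that is the disjoint union of $m$ spanning arborescences. A \emph{solution} is a rainbow spanning arborescence. A subgraph \emph{avoids} a set of colors if it uses none of them. A color \emph{leaves} $X\subseteq V$ if it has an arc from $X$ to $V\setminus X$, and $\rho(X)$ denotes the number of colors rooted in $X$. Paths and cycles in digraphs are directed. For a path $P$, we write $|P|$ for its number of arcs and $P[x,y]$ for its subpath from $x$ to $y$. In contrast, $\dist_S$ always denotes distance in the underlying undirected graph of $S$.

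We use three facts without further mention. A rainbow subgraph in which some vertex reaches all of $V$ contains a solution. A color that does not leave $X\subsetneq V$ has its root outside $X$ and restricts to a spanning arborescence of $V\setminus X$. Finally, a non-spanning rainbow arborescence can be extended by any unused color whose root it contains.

The first lemma records the backward growth argument of \cite{BKYY}.

\begin{lem}\label{lem:back}
For a set $R$ of colors, let $B_R(x)$ be the set of vertices that reach $x$ by a rainbow path with colors in $R$.
\begin{enumerate}[label=\rm(\alph*)]\itemsep0em
\item $|B_R(x)|+\rho(B_R(x))\ge|R|$.
\item If $|R|\ge n-1$, then for any $v,w\in V$ some vertex has rainbow paths to $v$ and to $w$ that use disjoint subsets of $R$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), grow a set from $\{x\}$, trying each color of $R$ once. Either the color is rooted in the current set, or it has an arc entering the set, whose tail we add. For (b), grow such sets from both $v$ and $w$. While they are disjoint, the next color enters at least one of them, and we use it once. They cannot be disjoint after $n-1$ steps.
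\end{proof}

\begin{lem}\label{lem:cut}
Let $m\ge n-1$, and let $V=Y\cup Z$, where $Y\cap Z=\{x\}$ and no arc joins $Y-x$ and $Z-x$. Then one of the two sides has a rainbow spanning arborescence rooted at $x$. The remaining colors form an instance on the other side with the same value of $m-n$, and any solution of it extends to a solution of $G$.
\end{lem}
\begin{proof}
Each color restricts to a spanning arborescence on both sides, and on at least one side the restriction is rooted at $x$. Since $(|Y|-1)+(|Z|-1)\le m$, we may assume that this happens on $Y$ for at least $|Y|-1$ colors. These colors span $Y$ greedily from $x$. The rest is immediate.
\end{proof}

A \emph{cactus} is a connected graph in which every block is an edge or a cycle.

\begin{cor}\label{cor:cactus}
Conjecture~\ref{conj} holds if the underlying simple graph is a cactus.
\end{cor}
\begin{proof}
Connected subgraphs of a cactus are cacti. Hence Lemma~\ref{lem:cut} and induction reduce the statement to an edge, where it is trivial, or to a cycle, where it was proved in \cite{BKYY}.
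\end{proof}

\section{Arborescences with demands}\label{sec:demand}

Let $H$ be an undirected multigraph with positive integer edge weights $w$ of total $W$. Every non-loop edge gives two opposite arcs, both of which inherit its weight. In this section, a color is an abstract object that \emph{supports} some of these arcs. It \emph{misses} an edge if it supports no arc of that edge.

\begin{thm}\label{thm:demand}
Let $a\ge1$ be an upper bound on the edge weights, and let there be $m\ge W+9a$ colors. Suppose that
\begin{enumerate}[label=\rm(\roman*)]\itemsep0em
\item the edges missed by any one color have total weight at most $a$, and
\item every set of more than $a$ colors jointly supports a spanning arborescence of $H$.
\end{enumerate}
Then $H$ has a spanning arborescence $O$ such that each arc $e\in O$ can be assigned $w(e)$ colors supporting it, with no color assigned twice.
\end{thm}

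\begin{proof}
For a set $J$ of colors, let $N(J)$ be the set of arcs supported by some member of $J$. The function
\[
g(J)=|J|+W-w(N(J))
\]
is supermodular. We can write $g(J)=|J|-d(J)+z(J)$, where $d(J)$ and $z(J)$ are the total weights of the edges having two arcs and no arc in $N(J)$, respectively. If $J\ne\emptyset$, then $z(J)\le a$.

Call a nonempty set $J$ \emph{closed} if $g(J)>g(J')$ for all $J'\supsetneq J$. Every nonempty $J$ lies in a closed set $\bar J$ with $g(\bar J)\ge g(J)$: take a maximal maximizer of $g$ among its supersets. Comparison with the set of all colors shows that a closed set has $g(J)\ge m-W\ge9a$, and hence $|J|>a$.

A nonempty intersection of closed sets is closed. Indeed, if $J$ is closed, then supermodularity gives $g(A\cap J)\ge g(A)$ for every $A$, with strict inequality unless $A\subseteq J$; apply this for both sets in turn. Call the minimal closed sets \emph{atoms}. Closed sets with a common color therefore have a common atom.

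\begin{cl}\label{cl:tree}
There is a tree on the set of atoms in which the atoms contained in any closed set form a subtree.
\end{cl}
\begin{proof}
Process the closed sets in non-increasing order of $g$, so that each comes after its closed proper subsets. We maintain a forest on the atoms in which every processed set induces a subtree, and in which every edge lies within a processed set. Let $J_0$ be the next set, put $\theta=g(J_0)$, and call the components of the subforest induced by its atoms \emph{pieces}. If the pieces lie in different trees of the forest, then we join them by new edges and continue.

Suppose that they do not. Then there are processed sets $J_1,\dots,J_\ell$ such that consecutive ones intersect, and $J_1$ and $J_\ell$ contain atoms of different pieces. Choose $\ell$ as small as possible. If a processed set meets $J_0$, then the intersection is a closed proper subset of $J_0$, so its atoms lie in a single piece. Hence $\ell\ge2$. Together with minimality, this also shows that among $J_0,\dots,J_\ell$ only cyclically consecutive sets intersect, and that no color lies in three of them.

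With indices modulo $\ell+1$, put
\[
A_i=J_i\cap J_{i+1},\qquad A=\textstyle\bigcup_iA_i,\qquad b_i=g(A_{i-1}\cup A_i).
\]
We have $b_0\le\theta$, since otherwise $\overline{A_\ell\cup A_0}$ would be a processed set meeting two pieces.

Consider an edge counted by $d(A)$. If every $A_i$ supports one of its arcs, then going around the cycle we see that the edge is counted by $d(A_{i-1}\cup A_i)$ for at least two indices $i$. The edges violating this assumption have total weight at most $(\ell+1)a$. Since $z(A_{i-1}\cup A_i)\le a$, it follows that
\[
\sum_i b_i\le 2g(A)+3(\ell+1)a .
\]
Let $J^*$ be the union of $A$ and of all $J_i$ with $b_i\le\theta$. When these sets are added to $A$ one by one, $J_i$ meets the current union exactly in $A_{i-1}\cup A_i$. By supermodularity, it increases $g$ by at least $g(J_i)-b_i\ge\theta-b_i$. Therefore
\[
g(J^*)\ge\sum_i\Bigl(\frac{b_i-3a}{2}+\max\{\theta-b_i,0\}\Bigr)\ge(\ell+1)\frac{\theta-3a}{2}\ge\theta .
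\]
As $J^*\supseteq J_0\cup A_1\supsetneq J_0$, this contradicts the fact that $J_0$ is closed.
\end{proof}

Say that $J$ \emph{blocks} a spanning arborescence $O$ if $w(O\setminus N(J))>m-|J|$. Suppose that the theorem fails. By Hall's theorem, every $O$ is then blocked by a nonempty set $J$. The closed set $\bar J$ blocks $O$ too, because $w(N(\bar J)\setminus N(J))\le|\bar J\setminus J|$.

We need one more observation. Let $O'$ arise from $O$ by exchanging at most one arc, and let disjoint sets $J$ and $J'$ block $O$ and $O'$, respectively. Then $J\cup J'$ blocks $O$, since
\begin{equation}\label{eq:union}
w(O\setminus N(J\cup J'))>(m-|J|)+(m-|J'|-a)-W\ge m-|J\cup J'|.
\end{equation}

For each atom $\alpha$, use (ii) to choose a spanning arborescence $O_\alpha\subseteq N(\alpha)$, and let $J_\alpha$ be a closed set blocking it. Then $\alpha\not\subseteq J_\alpha$, so in the tree of Claim~\ref{cl:tree} a unique edge at $\alpha$ points towards the subtree of $J_\alpha$. A tree has fewer edges than vertices, so some edge $\alpha\beta$ is selected by both of its ends.

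We can pass from $O_\alpha$ to $O_\beta$ by single exchanges within $O_\alpha\cup O_\beta$ (cf.~\cite{Ito}). While the current root $r$ differs from that of $O_\beta$, add the arc $ur\in O_\beta$ and delete the arc entering $u$. Once the roots agree, insert the arcs of $O_\beta$ in breadth-first order, each replacing the arc with the same head.

Choose a closed blocking set for each arborescence of this sequence, starting with $J_\alpha$ and ending with $J_\beta$. None of them contains both $\alpha$ and $\beta$, so each lies on one side of the edge $\alpha\beta$. The first lies on the side of $\beta$ and the last on the side of $\alpha$. Thus two consecutive ones, $J$ and $J'$, lie on opposite sides, and in particular are disjoint. By \eqref{eq:union}, the closed set $\overline{J\cup J'}$ blocks a member of the sequence. But it has atoms on both sides and so contains $\alpha$ and $\beta$, a contradiction.
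\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix an integer $L\ge\max\{2,1/\varepsilon\}$, and let $C$ be large in terms of $L$. Suppose that some instance with $m\ge(1+1/L)n+C$ has no solution, and let $G$ be one with $n$ minimum. We have $m<2n$ by \cite{KZ}, and hence $n>C$. We may thus use asymptotic notation as $n\to\infty$; implied constants depend only on $L$.

The plan is as follows. We first show that all rainbow cycles of $G$ are short, whereas long rainbow paths start at every vertex. This allows us to project $G$ onto a set of vertices that can be joined to their surroundings even when many colors are forbidden. Using the projection and spending $o(n)$ colors, we then cut $G$ into small parts with two attachment vertices each. These parts become the edges in Theorem~\ref{thm:demand}.

\subsection{Consequences of minimality}

The choice of $G$ gives the following.
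\begin{itemize}
\item[$(\star)$] Let $\emptyset\ne X\subsetneq V$, and let $R$ be a set of at most $(1+1/L)|X|$ colors that includes all colors leaving $X$. Then $V\setminus X$ has a rainbow spanning arborescence avoiding $R$.
\end{itemize}

\begin{lem}\label{lem:min}
\leavevmode
\begin{enumerate}[label=\rm(\alph*)]\itemsep0em
\item Every rainbow cycle has length at most $L$.
\item Every set $\emptyset\ne X\subsetneq V$ is left by more than $\min\{(1+1/L)|X|,\,n/L\}$ colors.
\item Let $T$ be a rainbow arborescence with root $v$ that avoids a set $R$ of at most $|V(T)|/L$ colors. If there is a rainbow $u$--$v$ path with colors in $R$, then $T$ extends to a rainbow arborescence with root $v$ that contains $u$ and avoids $R$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Contract a rainbow cycle of length $\ell>L$ and discard its colors. Every other color still contains a spanning arborescence. Since $\ell\le(1+1/L)(\ell-1)$, the smaller instance has a solution. Its union with the cycle contains a solution of $G$.

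(b) Otherwise, apply $(\star)$ to the set of colors leaving $X$. There are at least $n$ other colors, all rooted in $V\setminus X$, so the resulting arborescence extends greedily to a solution.

(c) Extend $T$ maximally, keeping its root and avoiding $R$, and let $X$ be the resulting vertex set. If $u\notin X$, apply $(\star)$ to $R$ together with the $|X|-1$ colors used. The two arborescences and the $u$--$v$ path contain a solution.
\end{proof}

By (b), a rainbow arborescence can be grown from any vertex to any size up to $n/L$ while avoiding one prescribed color. By (c) and (a), it follows that every arc of $G$ lies on a cycle of length at most $L$.

\begin{lem}\label{lem:opp}
Let $P$ be an $x$--$y$ path and $Q$ a $y$--$x$ path such that $P\cup Q$ is rainbow. Then any $L$ consecutive vertices of $P$ include a vertex of $Q$, and so $|P|\le L|Q|$. Moreover, in a strongly connected rainbow subgraph $S$, every $x$--$y$ path has length at most $L^2\dist_S(x,y)$.
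\end{lem}
\begin{proof}
The digraph $P\cup Q$ is strongly connected, and the vertices outside $Q$ have in- and out-degree one in it. Hence $L$ consecutive such vertices would lie on a cycle longer than $L$. For the last statement, every arc of $S$ lies on a cycle of $S$ of length at most $L$, so $S$ has a $y$--$x$ path of length at most $L\dist_S(x,y)$.
\end{proof}

\begin{lem}\label{lem:return}
Let $q_0\dots q_\ell$ be a rainbow path, let $0\le i<j\le\ell$, and let $R$ be a set of colors with $|R|+j-i\le(\ell-j)/L$. Then one of $q_j,\dots,q_{j+L-1}$ reaches $q_i$ by a rainbow path that avoids $R$ and the colors of $q_i\dots q_\ell$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:min}(c) to $T=q_j\dots q_\ell$, forbidding the colors of $q_i\dots q_j$ and those colors of $R$ that are not on $T$. In the extension, the path to $q_i$ follows $T$ up to some $q_{j'}$ and then uses only new arcs. Its first return to $q_i\dots q_{j-1}$ closes a rainbow cycle, so $j'-j<L$.
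\end{proof}

The next lemma will let us contract a small rainbow subgraph.

\begin{lem}\label{lem:collapse}
For every rainbow subgraph $F_0$ with $k\ge1$ arcs, there are a rainbow subgraph $F\supseteq F_0$ with $O(k)$ arcs and a set $X\subsetneq V$ such that
\begin{enumerate}[label=\rm(\roman*)]\itemsep0em
\item $X$ is left neither by an arc of $F$ nor by a color absent from $F$,
\item every vertex of $X$ is reachable in $F$ from $V\setminus X$, and
\item every arc of $F_0$ with head outside $X$ lies on a cycle of $F$.
\end{enumerate}
\end{lem}
\begin{proof}
Start with $F=F_0$ and $X=\emptyset$; we maintain (i) and (ii). Let $uv$ violate (iii), and note that $u\notin X$. Let $Y$ consist of $X$ and the vertices reachable from $v$ in $F$. While $u\notin Y$ and an unused color leaves $Y$, add such an arc to $F$ and update $Y$. If $u$ enters $Y$, keep only the new arcs on one cycle through $uv$; there are at most $L$ of them. Otherwise keep all new arcs and replace $X$ by $Y$. In this case the new arcs have distinct heads among the vertices added to $X$.

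After at most $k$ rounds, (iii) holds and $|F|\le(L+1)k+|X|$. If $|X|\ge L(L+1)k$, then $(\star)$ applies to the colors of $F$, and (ii) yields a solution. Hence $|F|=O(k)$.
\end{proof}

\subsection{Long rainbow paths}

\begin{lem}\label{lem:long}
There is an integer $M=\Omega(n)$, $M\le n$, with the following property. Let $R_0$ be a set of at most $\sqrt n$ colors, and let $v$ be the root of a rainbow arborescence $T$ on $\lfloor n/(2L)\rfloor$ vertices avoiding $R_0$. Then some rainbow path of length $M$ starts at $v$ and avoids $R_0$.
\end{lem}
\begin{proof}
Choose disjoint sets $R_1,R_2$ of $r=\lfloor n/(20L^2)\rfloor$ colors outside $T$ and $R_0$, and put $R=R_0\cup R_1\cup R_2$. We first find a set $Z$ of at most $(3n/r)^2=O(1)$ vertices from which every vertex is reachable by a rainbow path with colors in $R_1\cup R_2$.

Give each vertex $x$ the weight $1+\rho(\{x\})$. The total weight is at most $3n$, and each $B_{R_i}(x)$ has weight at least $r$ by Lemma~\ref{lem:back}(a). Start with $Z=\emptyset$, and call $x$ \emph{covered} if $B_{R_1}(x)$ meets $Z$. While the uncovered vertices have weight at least $r$, averaging gives a vertex whose addition to $Z$ covers weight at least $r^2/(3n)$ of them. When this stops, $Z$ has the stated size and every set $B_{R_2}(x)$ contains a covered vertex, as required.

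Let $M=\lfloor\mu n\rfloor$ for a sufficiently small constant $\mu>0$, and suppose that the desired path does not exist. We add the vertices $w\in Z$ to $T$ one at a time, avoiding $R$ and using fewer than $M$ new arcs for each. Throughout, at least $n$ colors lie outside $T$ and $R$. In these colors, Lemma~\ref{lem:back}(b) gives a $y$--$v$ path $P$ and a $y$--$w$ path $P'$ that are rainbow and share no color.

If $|P|\ge LM$, apply Lemma~\ref{lem:min}(c) to the last $LM$ arcs of $P$, forbidding their colors and $R$. By Lemma~\ref{lem:opp}, the resulting path from $v$ has length at least $M$. Hence $|P|<LM$.

Let $P''$ consist of the first $\min\{|P'|,(L+1)M\}$ arcs of $P'$. By Lemma~\ref{lem:min}(c), some extension of $T$ avoiding $R$ and the colors of $P$ and $P''$ contains a $v$--$y$ path $Q$, and $|Q|<M$ by assumption. Let $x$ be the last vertex of $P''$ on $Q$. Then $|P''[y,x]|<LM$ by Lemma~\ref{lem:opp}. The path $Q[v,x]$ followed by the rest of $P''$ is rainbow and avoids $R$, so it has fewer than $M$ arcs. Consequently $P''=P'$, and this path ends at $w$. We add to $T$ its part after its last vertex in $T$.

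Once $Z\subseteq V(T)$, extend $T$ maximally while avoiding $R_1\cup R_2$. As $2r\le|V(T)|/L$, property $(\star)$ gives a rainbow arborescence spanning the remaining vertices that avoids $R_1\cup R_2$ and the colors of $T$. Its root is reachable from $Z$ by a rainbow path in $R_1\cup R_2$. Thus $G$ has a solution, a contradiction.
\end{proof}

In particular, for every vertex and every color, some rainbow path of length $M$ starts at that vertex and avoids that color.

\subsection{Projection onto live vertices}

Put $K=\lfloor M/(20L^4)\rfloor=\Omega(n)$. A vertex is \emph{live} if every proper subset of $V$ containing it is left by more than $K$ colors. Let $\Lambda$ be the set of live vertices, and call a set of at most $K/(3L)$ colors \emph{small}. In this subsection, distances are measured in $G$ unless stated otherwise.

From a live vertex we can greedily grow a rainbow arborescence on $\lfloor K/2\rfloor$ vertices avoiding any $K/2$ colors. If at most $\sqrt n$ colors are to be avoided, then Lemma~\ref{lem:min}(b) lets us continue until Lemma~\ref{lem:long} applies.

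\begin{cl}\label{cl:local}
Let $h$ be live and $\dist_G(h,v)=O(1)$. Then there is a rainbow $v$--$h$ path of length $O(1)$. Moreover, for every small set $R$ there is a rainbow $h$--$v$ path of length $O(1)$ avoiding $R$.
\end{cl}
\begin{proof}
Suppose that there is a rainbow $v$--$h$ path of length $f=O(1)$. Grow an arborescence on $\lfloor K/2\rfloor$ vertices from $h$, avoiding $R$ and the colors of this path. Lemmas~\ref{lem:min}(c) and~\ref{lem:opp} then give the required $h$--$v$ path, of length at most $Lf$.

Now let $vv'$ be an arc of color $c$. Grow a rainbow arborescence $T$ on $L(Lf+1)$ vertices from $v'$ avoiding $c$. By the above, some rainbow $h$--$v$ path of length at most $Lf$ avoids $c$ and the colors of $T$. Together with $vv'$, it contains an $h$--$v'$ path. The same two lemmas give a rainbow $v'$--$h$ path of length at most $L(Lf+1)$.

The claim follows by induction along a directed path from $h$. There is such a path of length at most $L\dist_G(h,v)$, because every arc lies on a cycle of length at most $L$.
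\end{proof}

\begin{cl}\label{cl:dense}
Let $q_0\dots q_\ell$ be a rainbow path and $j\le\ell-2L^2K$. If $j\ge LK$, or if one of $q_0,\dots,q_j$ is live, then one of $q_j,\dots,q_{j+L-1}$ is live.
\end{cl}
\begin{proof}
Otherwise each of these $L$ vertices lies in a proper subset of $V$ left by at most $K$ colors. Such a set has no live vertex, and it has fewer than $K$ vertices by Lemma~\ref{lem:min}(b). Let $X$ be the union of the $L$ sets, and let $R$ consist of the at most $LK$ colors leaving one of them. Lemma~\ref{lem:return} shows that $q_i\in X$ whenever $\max\{0,j-LK\}\le i<j$. Hence $|X|\ge LK$ or $X$ contains a live vertex, a contradiction.
\end{proof}

Call a rainbow path $Q$ \emph{long} if $|Q|\ge4L^3K$, and let $Q^\circ$ consist of its first $4L^3K$ arcs. Let $q(Q)$ be the first vertex of $Q$ within distance $3L$ of $\Lambda$. By Claim~\ref{cl:dense}, it is among the first $LK+L$ vertices. We will show that $q(Q)$ essentially depends only on the first vertex $v$ of $Q$.

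Two paths from $v$ may share colors, so we compare them through a third one. A \emph{ray} for $Q$ is a rainbow path of length $2L^2K$ that ends at $v$ and avoids the colors of $Q^\circ$. Any two long paths from $v$ have a common ray. To see this, apply Lemma~\ref{lem:return} with $i=0$ and $j=2L^3K$ to a rainbow path of length $M$ from $v$, forbidding the at most $8L^3K$ colors in question. By Lemma~\ref{lem:opp}, the resulting path has length at least $2L^2K$, and we take its final part.

Let $P$ be a ray for $Q$. The \emph{contact} of $P$ and $Q$ is the first vertex $t$ of $P$ that lies on $Q^\circ$. The subgraph $P[t,v]\cup Q[v,t]$ is rainbow and strongly connected, and $|Q[v,t]|\le2L^3K$. Furthermore,
\begin{enumerate}[label=(\Alph*)]\itemsep0em
\item every vertex of $P$ up to $t$, except possibly the first $LK$, is within distance $L$ of $\Lambda$, and
\item one of the $L$ consecutive vertices of $Q$ beginning with $t$ is live.
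\end{enumerate}
Indeed, apply Claim~\ref{cl:dense} to the path that follows $P$ up to $t$ and then follows $Q^\circ$. This gives (A), and it gives (B) unless $t$ is among the first $LK$ vertices of $P$. In that case $|Q[v,t]|\ge|P[t,v]|/L\ge LK$, and we apply the claim to $Q$.

\begin{cl}\label{cl:near}
If a long path $Q$ starts within distance $O(1)$ of $\Lambda$, then $q(Q)$ is among its first $O(1)$ vertices.
\end{cl}
\begin{proof}
Let $Q$ start at $v$. Take a rainbow path of length $O(1)$ from $v$ to a live vertex $h$, and a rainbow path of length $M$ from $h$ avoiding its colors. Follow the former until it first meets the latter, and then follow the latter. By Lemma~\ref{lem:opp}, the meeting point is $O(1)$ steps along the latter path. We thus obtain a long path $Q'$ from $v$, which by Claim~\ref{cl:dense} has a live vertex among its first $c_1=O(1)$ vertices.

Let $P$ be a common ray for $Q$ and $Q'$, with contacts $t$ and $t'$. Put $S=P[t,v]\cup Q[v,t]$, $S'=P[t',v]\cup Q'[v,t']$, and $c_2=L^2(c_1+L)+1$. Let $x$ be a vertex of $P$ that is not among the first $LK$ and satisfies $|P[x,v]|\ge c_2$. We show that $x$ is within distance $2L$ of $\Lambda$. If $x$ precedes $t'$, this follows from (A). Otherwise, by Lemma~\ref{lem:opp}, some vertex $y$ of $Q'[v,t']$ has $\dist_{S'}(x,y)\le L$. The vertex $y$ is not among the first $c_1$ vertices of $Q'$, as that would give $|P[x,v]|\le L^2(c_1+L)$. Hence $y$ is within distance $L$ of $\Lambda$ by Claim~\ref{cl:dense}.

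Let $j=L^2(c_2+L)$. If $|Q[v,t]|<j$, we are done by (B). Otherwise the vertex $q_j$ reached after $j$ steps of $Q$ satisfies $c_2+L\le\dist_S(v,q_j)\le j$. Some vertex $x$ of $P[t,v]$ has $\dist_S(x,q_j)\le L$, and then $c_2\le|P[x,v]|\le L^2(j+L)=O(1)$. By the previous paragraph, $q_j$ is within distance $3L$ of $\Lambda$.
\end{proof}

\begin{lem}\label{lem:proj}
There is a map $\pi\colon V\to\Lambda$ fixing every live vertex such that
\begin{enumerate}[label=\rm(\alph*)]\itemsep0em
\item $\dist_G(\pi(u),\pi(v))=O(1)$ for every arc $uv$, and
\item for every $v\in V$ and every small set $R$, there is a rainbow $\pi(v)$--$v$ path avoiding $R$, all of whose vertices $x$ satisfy $\dist_G(\pi(x),\pi(v))=O(1)$.
\end{enumerate}
\end{lem}
\begin{proof}
We first show that any two rainbow paths $Q,Q'$ of length at least $M/2$ from a vertex $v$ satisfy
\begin{equation}\label{eq:same}
\dist_G(q(Q),q(Q'))=O(1).
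\end{equation}
Take a common ray $P$, let $t$ be its contact with $Q$, and write $q=q(Q)$. By (B) and Lemma~\ref{lem:opp}, the paths $Q[v,t]$ and $P[t,v]$ have a common vertex $y$ that is at most $L$ steps from $q$ along $Q$. Let $z$ be the last vertex of $P$ within distance $4L$ of $\Lambda$. It exists and lies on $P[y,v]$, so it is within distance $L$ of a vertex $x$ of $Q[v,y]$. On $Q$, the vertex $x$ is at most $L$ steps after $q$. It is also at most $O(1)$ steps before $q$, by Claim~\ref{cl:near} applied to the part of $Q$ starting at $x$. Hence $\dist_G(q,z)=O(1)$. Since $z$ depends only on $P$, this proves \eqref{eq:same}.

For each $v$, fix a rainbow path $Q_v$ of length $M$ from $v$, and let $\pi(v)$ be a live vertex nearest to $q(Q_v)$.

(a) Take a rainbow path $Q$ of length $M$ from $v$ avoiding the color of $uv$. Obtain a path $Q'$ from $u$ by prepending $uv$ or, if $u$ lies on $Q$, by deleting the fewer than $L$ arcs before $u$. Either $q(Q)=q(Q')$, or $u$ and $v$ are within distance $O(1)$ of $\Lambda$ and Claim~\ref{cl:near} applies to both paths. In both cases \eqref{eq:same} gives the statement.

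(b) Write $Q_v=q_0\dots q_M$ and $q(Q_v)=q_j$. If $j=0$, use Claim~\ref{cl:local} and (a). Otherwise use Claim~\ref{cl:local} to choose paths of length $O(1)$ avoiding $R$ from $\pi(v)$ to each of $q_j,\dots,q_{j+L-1}$. By Lemma~\ref{lem:return}, one of these vertices reaches $v$ by a rainbow path avoiding $R$, the colors of these short paths, and the colors of $Q_v$. We obtain a rainbow $\pi(v)$--$v$ path. By Lemma~\ref{lem:opp}, each of its vertices is within distance $O(1)$ of some $q_i$ with $i\le j$. Since $q(q_i\dots q_M)=q_j$, the statement follows from \eqref{eq:same} and (a).
\end{proof}

\subsection{Decomposition}\label{sec:dec}

Let $\Gamma$ be the undirected graph on $\Lambda$ that joins two vertices if their distance in $G$ is at most the constant of Lemma~\ref{lem:proj}(a). This graph is connected. Applying Claim~\ref{cl:local} edge by edge, we get a constant $c>0$ with the following property.
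\begin{itemize}
\item[$(\dagger)$] For every walk of length $\ell\le cn$ in $\Gamma$ and every set of at most $K/(6L)$ colors, some rainbow walk of length $O(\ell)$ in $G$ visits its vertices in order and avoids these colors.
\end{itemize}
By Claim~\ref{cl:dense}, two live vertices are joined by a rainbow path of length between $K/(7L)$ and $K/(6L)$. By Lemma~\ref{lem:opp}, any rainbow path back that avoids its colors has length $\Omega(n)$. Hence $(\dagger)$ shows that $\Gamma$ has diameter $\Omega(n)$.

\paragraph{A subtree of $\Gamma$.}
Starting from one vertex, build a spanning tree of $\Gamma$ by repeatedly attaching a shortest path from the current tree to a vertex farthest from it. The lengths of these paths $P_1,P_2,\dots$ are non-increasing and sum to less than $n$. If $k(\lambda)$ of them have length at least $\lambda$, then the sum of $\lambda k(\lambda)$ over all powers of two is at most $2n$. We can therefore fix $\lambda\le\sqrt n$ such that $k=k(\lambda)$ satisfies
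\[
k\lambda=O(n/\log n).
\]
Let $\Sigma$ be the tree $P_1\cup\dots\cup P_k$. Every vertex of $\Gamma$ is at distance less than $\lambda$ from it, so $\Sigma$ has $\Omega(n)$ vertices.

For $v\in V$, let $p(v)$ be a vertex of $\Sigma$ nearest to $\pi(v)$ in $\Gamma$. Note that $p$ fixes the vertices of $\Sigma$. By Lemma~\ref{lem:proj} and $(\dagger)$, there is a positive integer $D=O(\lambda)$ such that
\begin{enumerate}[label=(P\arabic*)]\itemsep0em
\item $\dist_\Gamma(p(u),p(v))\le D$ for every arc $uv$, and
\item for every $v\in V$ and every set of at most $K/(6L)$ colors, there is a rainbow $p(v)$--$v$ path avoiding them, all of whose vertices $x$ satisfy $\dist_\Gamma(p(x),p(v))\le D$.
\end{enumerate}
For the rest of the proof, distances are measured in $\Gamma$.

Call a vertex of $P_i$ \emph{irregular} if it is within distance $D$ of another path $P_j$ of $\Sigma$. The irregular vertices can be covered by $2k$ subpaths of the $P_i$, each of length at most $4D$. Indeed, a vertex of $P_i$ within distance $d$ of an earlier path is at most $d$ steps from the start of $P_i$. Take the initial $4D$ steps of every path; this covers the case $j<i$. If $j>i$, the vertex is within distance $2D$ of the start $z$ of $P_j$. On the earliest path that comes within distance $2D$ of $z$, such vertices lie on one subpath of length at most $4D$, which we also take. On all later paths they are already covered.

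\paragraph{Gates and segments.}
Deleting these subpaths leaves at most $3k$ subpaths of the $P_i$, which we call \emph{runs}. Divide each run into consecutively numbered \emph{cells} of $D$ vertices, leaving fewer than $D$ vertices at its end. The \emph{load} of a cell is the number of $v\in V$ for which $p(v)$ is within distance $D$ of the cell. Since the $P_i$ are shortest paths and cells contain no irregular vertex, each $v$ contributes to at most three loads.

Let $s=\lceil(\log n)^{1/3}\rceil$. Choose a residue class modulo $s$ whose cells have total load at most $3n/s$, and call these cells \emph{gates}. The $s-1$ cells between two consecutive gates of a run form a \emph{segment}. A segment $e$ is \emph{light} if
\[
|p^{-1}(e)|+\rho(p^{-1}(e))\le s^2D .
\]
At most $3n/(s^2D)$ segments are not light. Hence the set $\Sigma_0$ of vertices of $\Sigma$ outside the light segments satisfies
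\[
|\Sigma_0|=O(n/s+ksD)=o(n).
\]
In particular, the light segments contain $\Omega(n)$ vertices.

\paragraph{Clusters.}
Partition $\Sigma_0$ into \emph{clusters} by the transitive closure of the relation ``at distance at most $D$''. Let $H$ be the multigraph whose vertices are the clusters and whose edges are the light segments, each joining the clusters of its two gates. It is connected and has an edge, so every cluster contains a gate.

If we used the components of $\Sigma[\Sigma_0]$ in place of the clusters, we would obtain a tree. Two vertices of different components can be within distance $D$ only if both are irregular, and irregular vertices occur in at most $2k$ components. It follows that a spanning tree of $H$ omits at most $2k$ edges. It also follows that the clusters are contained in connected subgraphs of $\Gamma$ of total size at most $|\Sigma_0|+2kD=o(n)$.

\subsection{Constructing a solution}

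We build a rainbow subgraph $F_0$ with $o(n)$ arcs. First, for each gate, construct a branching that is rooted at the vertices of the gate and covers its preimage under $p$. To do so, apply (P2) repeatedly with unused colors, keeping only the part of each path after its last vertex in the current branching. This takes at most $3n/s$ arcs in total, by the bound on the loads. Second, for each cluster, use $(\dagger)$ to add a closed walk through all of its vertices in unused colors.

Let $F$ and $X$ be given by Lemma~\ref{lem:collapse}. The set $X$ is left by $o(n)$ colors, so it contains no live vertex. For a cluster $x$, consider the vertices outside $X$ that $p$ maps into the gates of $x$. Their paths in the branchings avoid $X$, so all of them lie in one strong component of $F$.

Delete $X$ and the colors of $F$, and contract each of these vertex sets to a single vertex, again denoted by $x$. In each remaining color, keep a spanning arborescence rooted at the image of its root. We obtain an instance $G'$ in which the number of colors exceeds the number of vertices by at least $n/L+C-o(n)$. A solution of $G'$, together with $F$, would contain a solution of $G$.

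Apart from the clusters, the vertices of $G'$ fall into the sets $B_e=p^{-1}(e)\setminus X$ for the edges $e$ of $H$, and the sets $U_x$ of uncontracted vertices of $p^{-1}(x)\setminus X$ for the clusters $x$. By (P1), the only possible neighbors of $B_e$ are the ends of $e$, the only possible neighbor of $U_x$ is $x$, and no arc joins two clusters.

Apply Lemma~\ref{lem:cut} at each cluster $x$ in turn, with $U_x+x$ as one side. If the instance that remains is the one on $U_x+x$, then it has $n-\Omega(n)$ vertices, since $U_x$ avoids the light segments. Its surplus of colors is unchanged, so it has a solution by the minimality of $G$, a contradiction. Thus all sets $U_x$ are removed. We are left with an instance $G''$ on the clusters and the sets $B_e$, with $n''$ vertices and
\[
m''\ge n''+n/L-o(n)
\]
colors. It has no solution, and at most $s^2D$ of its colors are rooted in any $B_e$.

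We now apply Theorem~\ref{thm:demand} to $H$, with
\[
w(e)=|B_e|+1,\qquad a=(2k+1)(s^2D+1)=o(n).
\]
A color supports the arc $xy$ of an edge $e$ if it contains an $x$--$y$ path in $G''$ whose inner vertices lie in $B_e$. All weights are at most $a$. Since $H$ has at most $n/(s-1)$ edges, $W\le n''+o(n)$, and so $m''\ge W+9a$.

In a given color, join each cluster to its nearest proper ancestor that is a cluster, if there is one. This gives a branching of supported arcs. It is a spanning arborescence of $H$, unless the color is rooted in some $B_e$ and the branching has exactly two roots, the ends of $e$. Hence every color misses at most $2k+1$ edges, which proves (i).

For (ii), take more than $a$ colors and fix one of them, say $j$. At most $a$ colors are rooted in the sets $B_e$ of the edges missed by $j$, so one of our colors is not. Its branching either is a spanning arborescence or becomes one after adding an arc supported by $j$.

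Let $O$ be the arborescence provided by Theorem~\ref{thm:demand}. For each arc $xy$ of $O$, lying on the edge $e$, grow a rainbow arborescence from $x$ into $B_e+y$ with the $|B_e|+1$ assigned colors. Until $y$ is reached, each of these colors adds a vertex, so $y$ is eventually reached. Therefore $G''$ has a rainbow arborescence containing all clusters.

Take a maximal such arborescence. It is not spanning, so for some $e$ the set $Y$ of its missed vertices in $B_e$ is nonempty. More than $s^2D$ colors are unused, and hence one of them is rooted outside $B_e$. This color has an arc entering $Y$, whose tail is a cluster or a vertex of $B_e\setminus Y$. The arc extends the arborescence, and this contradiction proves Theorem~\ref{thm:main}.\qed

\section{Conclusion}

We showed that the number of spanning arborescences needed to force a rainbow spanning arborescence is $n+o(n)$. Two questions remain.

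\begin{enumerate}\itemsep0em
\item Contracting a rainbow cycle removes one more color than it removes vertices. We can afford this only because of the linear surplus of colors, so our method does not reach Conjecture~\ref{conj}. An intermediate step would be the following: \emph{Do $n+O(1)$ colors always suffice?}
\item With exactly $n-1$ colors, a rainbow arborescence with $\lfloor n/2\rfloor$ arcs was obtained in \cite{BKYY}. \emph{Is there always one with $n-o(n)$ arcs?}
\end{enumerate}

\begin{thebibliography}{9}
\bibitem{AKZ} R.~Aharoni, D.~Kotlar, and R.~Ziv. Rainbow sets in the intersection of two matroids. \emph{J. Combin. Theory Ser. B}, 118:129--136, 2016.
\bibitem{BKYY} K.~B\'erczi, T.~Kir\'aly, Y.~Yamaguchi, and Y.~Yokoi. Rainbow arborescence conjecture. arXiv:2412.15457.
\bibitem{BKYYc} K.~B\'erczi, T.~Kir\'aly, Y.~Yamaguchi, and Y.~Yokoi. The rainbow arborescence problem on cycles. arXiv:2511.04953.
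\bibitem{Dri} A.~A. Drisko. Transversals in row-Latin rectangles. \emph{J. Combin. Theory Ser. A}, 84:181--195, 1998.
\bibitem{Gon} T.~F. Gonzalez. Clustering to minimize the maximum intercluster distance. \emph{Theoret. Comput. Sci.}, 38:293--306, 1985.
\bibitem{Ito} T.~Ito, Y.~Iwamasa, Y.~Kobayashi, Y.~Nakahata, Y.~Otachi, and K.~Wasa. Reconfiguring (non-spanning) arborescences. arXiv:2107.03092.
\bibitem{KZ} D.~Kotlar and R.~Ziv. Rainbow sets in the intersection of two matroids: a generalization of results of Drisko and Chappell. \emph{Discrete Math.}, 338:695--697, 2015.
\bibitem{Mon} R.~Montgomery. A proof of the Ryser--Brualdi--Stein conjecture for large even $n$. arXiv:2310.19779.
\end{thebibliography}

\end{document}
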